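# BRST Cohomology and Phase Space Reduction without a Reduced Phase Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the BRST quantization of regular first class constraints with compact constraint surface. No gauge group is assumed, and the gauge orbits may be dense. In an asymptotic operator representation of a star product, such as Weyl quantization or Berezin–Toeplitz quantization with half-forms, we construct a Hermitian BRST operator whose square is exactly zero. We then compute the semiclassical limit of its spectrum, its cohomology and its observables. The limit is the $L^2$ de Rham complex along the gauge orbits, with Connes' trace, twisted by Bohr–Sommerfeld phases. In particular, the number of physical states is governed by the $L^2$-Betti numbers of the gauge foliation. For two constraints with non-compact orbits, the physical states are counted to leading order by the total curvature of the orbits, and half of them have negative norm.

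## 1 Introduction

This article is concerned with what BRST quantization computes when the gauge orbits of a constrained system do not form a reasonable quotient.

Bordemann, Herbig and Waldmann [BHW] formulated the BRST method in deformation quantization. They start from a momentum map with regular value zero and a quantum covariant star product. For a free proper action and a strongly invariant star product they obtain a star product on the reduced phase space. Their work points to three difficulties in the general case.

- *Nilpotency.* A nilpotent Hermitian quantum BRST charge is usually assumed to exist, see [HT, p. 297]. In [BHW] it comes from quantum covariance, which is itself a hypothesis.
- *The classical limit.* An example in [BHW, Sect. 7] shows that the quantum cohomology can be much smaller than the classical one. For dense orbits there are, moreover, no non-constant invariant functions to be deformed.
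- *States.* The state space with ghosts has an indefinite inner product, and one would like to know its sign on the physical states [BHW, Sect. 9].

Bordemann and Herbig later built the classical BRST complex of a general coisotropic submanifold, leaving its quantization open [B1]. Formal quantizations are known under the condition that certain obstructions vanish [B2, CF]. For Hilbert spaces, quantization commutes with reduction for compact groups [GS2, Me] and, for high powers of the prequantum bundle, for proper cocompact actions [MZ]. These theorems rely on properness.

We treat the three difficulties at the level of operators, with no group at all. Let $2n$ be the dimension of phase space, $m$ the number of constraints, and $r=n-m$. The constraint surface $C$ is compact, and its foliation $\mathcal F$ by gauge orbits has the invariant transverse measure $|\omega^r|/r!$. Our principal results are the following.

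1. A Hermitian BRST operator $Q$ with $Q^2=0$ always exists (Theorem 7). It differs from the quantization of a symbol by $O(\hbar^{3/2})$. It need not have an expansion in powers of $\hbar$, and no obstruction of the formal theory has to vanish beyond the normalization (1) of the star product.

2. The operator $(Q+Q^*)/\hbar$ converges, in joint distribution with all observables, to the de Rham operator along the orbits (Theorem 13). If almost every orbit is simply connected, the limit of $(2\pi\hbar)^r\operatorname{Tr}$ is Connes' trace. In general the limit exists along subsequences and is twisted by a character of the fundamental groups of the orbits. For Berezin–Toeplitz quantization we compute this character (Theorem 15).

3. If $\beta_l$ are the corresponding $L^2$-Betti numbers of $\mathcal F$, then every BRST operator satisfies
$$\limsup\,(2\pi\hbar)^r\dim H^l(Q)\le\beta_l .$$
For a suitable Hermitian $Q$ the normalized dimensions converge to $\beta_l$ in all degrees. For $r>0$ we determine all possible limits (Theorem 14).

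4. If almost every orbit is non-compact, the space $H^0(Q)$ of Dirac states has dimension $o(\hbar^{-r})$. If moreover $m=2$, then for every BRST operator $(2\pi\hbar)^r\dim H^1(Q)$ converges to $-\frac1{2\pi}$ times the total curvature of the orbits. For Hermitian $Q$ the signature of $H^1(Q)$ is $o(\hbar^{-r})$ (Corollary 16).

Thus, to leading order in $\hbar$, quantization commutes with reduction once the reduced phase space is understood as a non-commutative measure space in the sense of Connes [Co].

Several of our tools have precursors. Guillemin and Sternberg [GS1] attached an algebra of Fourier integral operators to a coisotropic submanifold. The operator-valued symbols of Section 5 are of the kind used in two-microlocal analysis, see [AFM]. Connes' trace appears in Kordyukov's Weyl formula for adiabatic limits of Riemannian foliations [Ko]. For one constraint, our limit theorem is related to the known asymptotics of smoothed spectral projectors [CL], and for flat bundles to [BMZ]. Result 3 follows the pattern of asymptotic Morse inequalities [De] and of $L^2$-approximation [Lü]. The correction of an operator with small square to one of square zero goes back to Akemann and Pedersen [AP].

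Sections 2 and 3 fix the quantum and the classical setting. The BRST operator is constructed in Section 4. Section 5 develops a local calculus at distance $\hbar$ from $C$, which Section 6 assembles into the main theorems. Sections 7 and 8 treat Bohr–Sommerfeld phases and examples, and Section 9 lists open problems.

*Notation.* The formal parameter is $\lambda$, and $\hbar$ runs through a sequence tending to zero. Estimates for operators refer to the operator norm, and $\|\cdot\|_1$ is the trace norm. The sign $\lesssim$ allows a constant independent of $\hbar$. We write $\operatorname{tr}_\hbar=(2\pi\hbar)^r\operatorname{Tr}$.

## 2 Star products and operator representations

Let $(M,\omega)$ be a symplectic manifold of dimension $2n$. Our conventions are $\{q,p\}=1$ and $X_f=\{\cdot,f\}$. Fix a Riemannian metric, and let $\mathcal A$ be the Fréchet algebra of smooth functions which are bounded together with all their covariant derivatives.

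We consider a differential star product $f*g=\sum\lambda^jB_j(f,g)$ with unit $1$, whose coefficients are continuous maps $\mathcal A\times\mathcal A\to\mathcal A$. We require
$$\overline{f*g}=\bar g*\bar f,\qquad B_1(f,g)=\tfrac i2\{f,g\},\qquad B_2(f,g)=B_2(g,f).\tag{1}$$
The next notion is a version of Fedosov's asymptotic operator representations [Fe, Ch. 7].

**Definition 1.** An *operator representation* of $*$ consists of Hilbert spaces $\mathcal H_\hbar$ and linear maps $T=T_\hbar:\mathcal A\to B(\mathcal H_\hbar)$ with the following properties.

1. $T(1)=1$, $T(\bar f)=T(f)^*$, $T(f)=O(1)$, and for every $N$,
$$T(f)T(g)=\sum_{j<N}\hbar^jT(B_j(f,g))+O(\hbar^N).$$
2. For $f\in C_c^\infty(M)$ and $g\in\mathcal A$, we have $\|T(f)\|_1=O(\hbar^{-n})$ and
$$(2\pi\hbar)^n\operatorname{Tr}\big(T(f)T(g)\big)\to\int_M fg\,|\omega^n|/n!.$$

The $O$-estimates are uniform on bounded subsets of $\mathcal A$ and $C_c^\infty(M)$, respectively.

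There are two standard examples. The first is Weyl quantization on $\mathbb R^{2n}$ [Zw, Ch. 4]. The second is a closed Kähler manifold with prequantum bundle $\mathcal L$ and half-form bundle $\delta$. Here $\mathcal H_\hbar=H^0(M,\mathcal L^{1/\hbar}\otimes\delta)$, and $T(f)$ is the Toeplitz operator of $f-\frac\hbar2\Delta f$, with $\Delta$ the holomorphic Laplacian. For Definition 1 and condition (1) in this case see [BMS] and [Ch, Sect. 3], up to the sign convention for $\omega$.

From now on $*$ and $T$ are fixed.

**Lemma 2.** *On a contractible Darboux chart there is an equivalence $S=\mathrm{id}+O(\lambda^2)$ from the Moyal product $*_W$ to $*$ which commutes with complex conjugation.*

*Proof.* Some equivalence $S$ exists by the classification of star products [BCG]. The two products have the same $B_1$, so $S_1$ is a vector field. Both have symmetric $B_2$, so $S_1$ preserves the Poisson bracket. Hence $S_1$ is Hamiltonian, and we remove it by composing with an inner automorphism.

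Put $\bar Sf=\overline{S\bar f}$. Then $A=S^{-1}\bar S=\mathrm{id}+O(\lambda^2)$ is an automorphism of $*_W$ with $\bar A=A^{-1}$. The equivalence $S\exp(\frac12\log A)$ is real. ∎

## 3 Constraint surfaces and cohomology along the gauge orbits

As in [B1], the constraints may take values in a vector bundle.

**Definition 3.** A *constraint system* is an oriented subbundle $E\subset M\times\mathbb R^N$ of rank $m\ge1$ with a section $J=(J_1,\dots,J_N)$ such that:

1. the $J_a$ and the entries of the orthogonal projection onto $E$ belong to $\mathcal A$;
2. $J$ is transverse to the zero section, and $|J|$ is bounded away from zero outside a compact set;
3. $C=J^{-1}(0)$ is non-empty and coisotropic.

On a closed manifold the boundedness conditions are automatic. In general $C$ is compact, and the $J_a$ generate its vanishing ideal in $\mathcal A$.

Near each point of $C$ there are *adapted coordinates*: Darboux coordinates $(q,p,y)\in\mathbb R^m\times\mathbb R^m\times\mathbb R^{2r}$ with $C=\{p=0\}$. The plaques of the characteristic foliation $\mathcal F$ are the sets $y=\mathrm{const}$ in $C$. Its leaves $L_x$ are the gauge orbits, and $d\Lambda=dy$ is an invariant transverse measure.

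The map $\partial J/\partial p_a\mapsto dq_a$ is an isomorphism $E|_C\cong T^*\mathcal F$, independent of the coordinates. It gives the leaves an orientation and a complete metric of uniformly bounded geometry. Let $\mu$ be the measure on $C$ formed from the leaf volume and $\Lambda$.

The *ghost bundle* is $\mathcal S=\bigwedge E\otimes\mathbb C$. Its sections over $C$ are the leafwise forms. With $d_{\mathcal F}$ the leafwise differential, put
$$D_{\mathcal F}=-i\,d_{\mathcal F}+i\,d_{\mathcal F}^* .$$
Its square is the leafwise Hodge Laplacian.

**Definition 4.** A *gauge character* $\chi$ assigns, measurably, to almost every $x\in C$ a positive definite function $\chi_x$ on $\pi_1(L_x,x)$ with $\chi_x(1)=1$. The assignment is required to be invariant under transport along paths in the leaves.

The GNS representation of $\chi_x$ gives a flat Hilbert bundle $\mathcal V$ over $L_x$ and a unit vector $\xi\in\mathcal V_x$ with $\langle\xi,\mathrm{hol}_\gamma\,\xi\rangle=\chi_x(\gamma)$. Consider a *word*
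$$w=f_1\,\phi_1(D_{\mathcal F})\cdots f_N\,\phi_N(D_{\mathcal F}),$$
where the $f_i$ are smooth sections of $\operatorname{End}\mathcal S$ and the $\phi_i$ are bounded, rapidly decreasing Borel functions. On $\mathcal V$-valued forms on $L_x$, it has a smooth kernel $K_w$. We define
$$\operatorname{Tr}_\chi w=\int_C\operatorname{tr}\,\langle\xi,K_w(x,x)\xi\rangle\,d\mu(x).\tag{2}$$

The Sobolev and elliptic estimates on the leaves are uniform in $x$ and $\mathcal V$. Hence (2) is continuous under uniform convergence of the $f_i$ on $C$. It is also continuous under pointwise convergence of the $\phi_i$ dominated by a rapidly decreasing function.

Let $\Pi_{\mathcal F}=1_{\{0\}}(D_{\mathcal F})$. The *$L^2$-Betti number* $\beta_l$ is the trace (2) of the part of $\Pi_{\mathcal F}$ in degree $l$.

If almost every leaf is simply connected, there is only one gauge character. Then (2) is Connes' trace, and the $\beta_l$ are his Betti numbers of $(\mathcal F,\Lambda)$ [Co]. They depend only on $(C,\omega|_C)$.

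## 4 The quantum BRST operator

We first attach ghosts to $\mathcal H_\hbar$. Let $\kappa$ be the Hodge operator of $\mathcal S$, with phases chosen so that
$$\kappa=\kappa^*=\kappa^{-1},\qquad\kappa\,(v\wedge)\,\kappa=(v\wedge)^*\quad(v\in E).$$
Write $a^\dagger=\kappa a^*\kappa$. In this section and below, a BRST symbol or operator is called *Hermitian* if $a^\dagger=a$. Both $J\wedge$ and $-i\,d_{\mathcal F}$ have this property.

Let $V=\bigwedge\mathbb C^N\oplus\bigwedge\mathbb C^N$, with the second summand graded by $m-\deg$. Embed $\mathcal S$ into $M\times V$ by $\alpha\mapsto(\alpha,\kappa\alpha)/\sqrt2$. Then the grading and $\kappa$ are restrictions of constant matrices, which commute with the orthogonal projection $e_0$ onto $\mathcal S$.

In $\mathcal M=(\mathcal A\otimes\operatorname{End}V)[[\lambda]]$ we have Fedosov's projection
$$e=\tfrac12+(e_0-\tfrac12)*\big(1+4(e_0*e_0-e_0)\big)^{-1/2}.$$
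For small $\hbar$, the same formula applied to $T(e_0)$ gives an orthogonal projection $\Pi$ of $\mathcal H_\hbar\otimes V$. Its asymptotic expansion is $\sum\hbar^jT(e_j)$. The range $\mathcal K_\hbar$ of $\Pi$ is the *extended state space*. It is graded by the ghost number $0,\dots,m$ and has the indefinite inner product $\langle\cdot,\kappa\,\cdot\rangle$.

Suppose that $a\in\mathcal M$ satisfies $a_0|_C=0$. Then $X_{a_0}$ is a matrix of vector fields tangent to the leaves along $C$. We define a leafwise differential operator by
$$\sigma(a)=-i\big(X_{a_0}+\tfrac12\operatorname{div}_{\mathcal F}X_{a_0}\big)+a_1|_C .$$
In adapted coordinates we always identify functions on a plaque with half-densities by means of the leaf volume. If $a_0=\sum a^jp_j$, then
$$\sigma(a)=-i\sum_j\big(a^j\partial_{q_j}+\tfrac12\partial_{q_j}a^j\big)+a_1\qquad\text{at }p=0.\tag{3}$$

**Lemma 5.** *Let $a_0|_C=0$.*

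1. *$\sigma(a^*)=\sigma(a)^*$, and $\sigma(b*a*b')=b_0\,\sigma(a)\,b_0'$ for all $b,b'\in\mathcal M$.*
2. *If $\sigma(a)^2=0$ and $a*a=\lambda R_1+\lambda^2R_2+\cdots$, then $R_1$, $dR_1$ and $R_2$ vanish at every point of $C$.*

*Proof.* Pass to the Moyal product by Lemma 2, which does not change $\sigma$. Expand in $p$, and give weight one to $p$ and to $\lambda$. By (3), the weight one part of $a$ is the Weyl symbol of $\lambda\sigma(a)$ in the variables $(q,p)$.

The Moyal product in $(q,p)$ preserves weights, and each contraction in $y$ raises the weight. So the parts of lowest weight multiply like the corresponding differential operators, with $y$ as a parameter. This proves the first statement.

In the second statement, the weight two part of $S^{-1}(a*a)$ vanishes. Since $a*a=O(\lambda)$, we have $S^{-1}(a*a)=a*a+O(\lambda^3)$, and the claim follows. ∎

**Definition 6.** A *BRST symbol* is an element $\Theta\in e*\mathcal M*e$ of ghost number one with
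$$\Theta_0=J\wedge,\qquad\sigma(\Theta)=-i\,d_{\mathcal F}.$$
A *BRST operator* is a sequence of bounded operators $Q$ of ghost number one on $\mathcal K_\hbar$ such that, for some BRST symbol $\Theta$,
$$Q^2=0,\qquad Q=\Pi\,T(\Theta_0+\hbar\Theta_1)\,\Pi+o(\hbar).$$
Its cohomology is denoted by $H^\bullet(Q)$.

The condition on $\sigma(\Theta)$ puts the structure functions into $\Theta_1$ and fixes the operator ordering on $C$. For a momentum map, $d_{\mathcal F}$ is the Chevalley–Eilenberg differential on the constraint surface used in [BHW].

**Theorem 7.** *Every constraint system has a Hermitian BRST symbol with $\Theta*\Theta=O(\lambda^3)$, and a Hermitian BRST operator with*
$$Q=\Pi\,T(\Theta_0+\hbar\Theta_1)\,\Pi+O(\hbar^{3/2}).$$

*Proof.* Let $\partial$ be the graded commutator with $J\wedge$ on sections of $\operatorname{End}\mathcal S$. We need the following fact. If $\partial R=0$ and $R|_C=0$, then $R=\partial X$ for some $X$. If $R$ vanishes to second order on $C$, then $X$ can be chosen to vanish on $C$.

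Since $\partial$ is linear over functions, this can be proved locally. Away from $C$ take $X=|J|^{-2}(J\wedge)^*R$. Near $C$ choose a frame of $E$ and write endomorphisms in normal order. Then $\partial$ becomes the Koszul differential of the components of $J$, which are coordinates transverse to $C$. Its radial homotopy [BHW, Sect. 3] provides $X$ and lowers the order of vanishing by at most one.

Start with $\Theta=e*(J\wedge)*e$. By (3) and Lemma 5, $\sigma(\Theta)$ differs from $-i\,d_{\mathcal F}$ by a Hermitian endomorphism of $\mathcal S|_C$ of ghost number one. Extend it to such an endomorphism $X$ on $M$, and subtract $\lambda\,e*X*e$. This gives a Hermitian BRST symbol.

Now $\Theta*\Theta=\lambda R_1+\cdots$, and associativity gives $\partial R_1=0$. By Lemma 5, $R_1=\partial X$ with $X|_C=0$. Since $R_1$ is Hermitian, we may replace $X$ by $\frac12(X+X^\dagger)$. Subtracting $\lambda\,e*X*e$ preserves $\sigma(\Theta)$ and gives $\Theta*\Theta=\lambda^2R_2+\cdots$. Again $\partial R_2=0$, and $R_2|_C=0$ by Lemma 5. A Hermitian correction of order $\lambda^2$ therefore gives $\Theta*\Theta=O(\lambda^3)$.

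Put $Q_0=\Pi T(\Theta_0+\hbar\Theta_1+\hbar^2\Theta_2)\Pi$, so that $\epsilon=\|Q_0^2\|=O(\hbar^3)$. Let $a=|Q_0|$ and $b=|Q_0^*|$. By polar decomposition $\|ab\|=\epsilon$, whence
$$\|(a+b)^2-(b-a)^2\|\le4\epsilon .$$
For positive operators $\|A^{1/2}-B^{1/2}\|\le\|A-B\|^{1/2}$. It follows that
$$\|a-(b-a)_-\|=\|b-(b-a)_+\|=\tfrac12\big\|a+b-|b-a|\big\|\le\sqrt\epsilon .$$
Let $\Pi_\pm$ be the spectral projections of $b-a$ for the open half-lines. Then
$$\|Q_0(1-\Pi_-)\|=\|a(1-\Pi_-)\|\le\sqrt\epsilon,\qquad\|(1-\Pi_+)Q_0\|=\|b(1-\Pi_+)\|\le\sqrt\epsilon .$$
So $Q=\Pi_+Q_0\Pi_-$ satisfies $Q^2=0$ and $\|Q-Q_0\|\le2\sqrt\epsilon$. The projections $\Pi_\pm$ preserve the ghost number, and $\kappa\Pi_\pm\kappa=\Pi_\mp$. Hence $Q$ is Hermitian of ghost number one. ∎

## 5 Local calculus near the constraint surface

Take a relatively compact adapted chart defined for $|q|,|p|,|y|<100\rho$. The set
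$$U=\{p=0,\ |q|<\rho,\ |y|<\rho\}=B\times Y$$
will be called a *box*. We show that operators along its plaques can be quantized.

For $f$ compactly supported in the chart put $\hat f=T(Sf)$, where $\lambda=\hbar$ and the series of Lemma 2 is truncated at a high order. We write $A\equiv A'$ if $A-A'=O(\hbar^K)$, where $K$ can be made as large as we like by raising that order. Any $K\ge n+1$ will do. All estimates are uniform on bounded sets of symbols.

Let $\theta$ be a real cutoff in the chart, equal to $1$ for $|q|,|p|,|y|\le90\rho$. Put
$$P_a=\widehat{\theta p_a}/\hbar,\qquad W_\eta=\exp\big(i\eta\cdot\widehat{\theta q}/\hbar\big).$$
If $f$ is supported in $|q|,|p|,|y|\le10\rho$ and $|s|,|s'|,|\eta|\le5\rho$, then
$$\begin{aligned}
e^{isP}\hat fe^{-isP}&\equiv\widehat{f(q+s,p,y)},&
W_\eta\hat fW_\eta^{-1}&\equiv\widehat{f(q,p-\eta,y)},\\
e^{isP}e^{is'P}\hat f&\equiv e^{i(s+s')P}\hat f,&
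\partial_{s_a}e^{isP}\hat f&\equiv iP_ae^{isP}\hat f,\\
W_\eta e^{isP}W_\eta^{-1}\hat f&\equiv e^{-is\eta/\hbar}e^{isP}\hat f.
\end{aligned}\tag{4}$$
Indeed, where $\theta=1$ the Moyal commutators with $q$ and $p$ are exact derivatives, and the canonical commutation relations hold. Duhamel's formula gives the first line. That line allows $\hat f$ to be moved through the exponentials, and Duhamel's formula then gives the others.

An *amplitude* is a smooth $\operatorname{End}V$-valued function $a(q,q',p,y)$ with compact support in $B\times B\times\{|p|<3\rho\}\times Y$. Put $a_s(q,p,y)=a(q,q+s,p,y)$ and
$$I(a)=\int\hat a_s\,e^{isP}\,ds,\qquad k_a(q,q',y)=a(q,q',0,y).$$
We regard a kernel $k\in C_c^\infty(B\times B\times Y;\operatorname{End}V)$ as a family of integral operators $k(y)$ on $L^2(B;V)$, and multiply kernels accordingly. Fix a real cutoff $\vartheta(p)$, equal to $1$ for $|p|\le2\rho$ and supported in $|p|<5\rho/2$. Set
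$$\operatorname{Op}(k)=I(k\vartheta).$$

**Lemma 8.**

1. *$I(a)\equiv\operatorname{Op}(k_a)+\sum_{j\ge1}\hbar^j\operatorname{Op}(k_j)$ for finitely many kernels $k_j$. If $a$ vanishes near $p=0$, then $I(a)\equiv0$.*
2. *$\operatorname{Op}(k)^*\equiv\operatorname{Op}(k^*)$, and $\operatorname{Op}(k)\operatorname{Op}(k')\equiv\operatorname{Op}(kk')+\sum_{j\ge1}\hbar^j\operatorname{Op}(k_j)$ for suitable $k_j$.*
3. *For $f\in\mathcal A\otimes\operatorname{End}V$, and for $g\in\mathcal M$ with $g_0|_C=0$,*
$$T(f)\operatorname{Op}(k)=\operatorname{Op}(fk)+O(\hbar),\qquad T(g_0+\hbar g_1)\operatorname{Op}(k)=\hbar\operatorname{Op}(\sigma(g)k)+O(\hbar^2).$$
4. *For $\psi\in C_c^\infty(\{|\eta|<\rho/2\})$,*
$$\int\psi(\eta)\,W_\eta\operatorname{Op}(k)W_\eta^{-1}d\eta=(2\pi\hbar)^m\Big(T\big(k(q,q,y)\psi(p)\big)+O(\hbar)\Big).$$

*Proof.* We have $p_ja_s=a_s*_Wp_j-\frac{i\lambda}2\partial_{q_j}a_s$. By (4) and an integration by parts in $s$,
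$$I(p_ja)\equiv\tfrac{i\hbar}2\,I\big((\partial_{q_j'}-\partial_{q_j})a\big).\tag{5}$$
Write $a=k_a\vartheta+\sum p_ja_j$ and iterate. If $a$ vanishes near $p=0$, the $a_j=p_ja/|p|^2$ do so too. This proves part 1.

By (4), $I(a)^*\equiv I(a')$ with $a'(q,q',p,y)=a(q',q,p,y)^*$. Also $I(a)I(b)\equiv I(c)$, where
$$c_s=\int a_t*_W b_{s-t}(\cdot+t,\cdot,\cdot)\,dt .$$
The leading term of $c$ has kernel $k_ak_b$. With part 1 this proves part 2.

The first formula of part 3 follows from part 1. In the second, the left side is
$$I\big(g_0a+\hbar\,(\tfrac i2\{g_0,a_s\}+g_1a)\big)+O(\hbar^2),\qquad a=k\vartheta .$$
Write $g_0=\sum g^jp_j$. At $p=0$ we have $\{g_0,a_s\}=-\sum g^j(\partial_{q_j}+\partial_{q_j'})a$. Apply (5) to $g_0a$. The derivatives in $q'$ cancel, and (3) remains.

For part 4, use part 1 to replace $\vartheta(p)$ by $\vartheta(p+\eta)$ in $\operatorname{Op}(k)$. Then (4) gives
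$$W_\eta\operatorname{Op}(k)W_\eta^{-1}\equiv\int e^{-is\eta/\hbar}\,\hat a_se^{isP}ds,\qquad a=k\vartheta .$$
Let $\tilde\psi(t)=\int\psi(\eta)e^{-it\eta}d\eta$, and substitute $s=\hbar t$. The integral in part 4 becomes
$$\hbar^m\int\tilde\psi(t)\,\hat a_{\hbar t}\exp\big(it\cdot\widehat{\theta p}\big)\,dt .$$
By Duhamel's formula, $\hat a_{\hbar t}\exp(it\cdot\widehat{\theta p})=T(a_0e^{itp})+O(\hbar)$, with a constant polynomial in $t$. Here $a_0=k(q,q,y)\vartheta(p)$. Fourier inversion finishes the proof. ∎

To turn these asymptotic relations into exact ones, fix a free ultrafilter $\mathcal U$ on the sequence of $\hbar$. Let $\mathcal B$ be the $C^*$-algebra of bounded sequences in $B(\mathcal H_\hbar\otimes V)$, modulo those with $\lim_{\mathcal U}\|A_\hbar\|=0$. Let $\mathcal R\subset\mathcal B$ be the ideal of classes having a representative of rank $O(\hbar^{-r})$. For such a representative put
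$$\tau(A)=\lim_{\mathcal U}\operatorname{tr}_\hbar A_\hbar .$$
This is well defined, because the difference of two such representatives has rank $O(\hbar^{-r})$ and norm tending to zero.

Modulo null elements, $\mathcal R$ is a Hilbert algebra for the inner product $\tau(A^*A')$. It generates a von Neumann algebra $\mathcal N$, to which $\tau$ extends as a faithful normal semifinite trace [Di, Part I, Ch. 5–6]. Left multiplication maps $\mathcal B$ into $\mathcal N$.

For an open set $O\subset C$, let $W^*(O)$ be the commutant in $B(L^2(O,\mu;V))$ of the bounded functions $b$ with $d_{\mathcal F}b=0$. For a foliation chart it is the algebra of bounded measurable families of operators on the plaques, and it has the trace $\int\operatorname{Tr}(\cdot)\,d\Lambda$. If $O\subset O'$, then extension by zero gives $W^*(O)\subset W^*(O')$. We write $\mathbb K$ for the compact operators on $L^2(B;V)$.

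**Proposition 9.** *The map $\operatorname{Op}$ induces a $*$-homomorphism $\pi_U$ from $C_0(Y,\mathbb K)$ into the norm closure of $\mathcal R$. As a map into $\mathcal N$, it extends to a normal trace preserving homomorphism of $W^*(U)$.*

*Proof.* By Lemma 8, $\pi_U$ is a $*$-homomorphism on smooth kernels. Let $k=k^*$. For a fixed support, the norm of $\pi_U(k^N)$ is bounded by a fixed $C^j$-norm of $k^N$, hence by $\mathrm{const}\cdot N^j\|k\|^N$. Taking $N$-th roots gives $\|\pi_U(k)\|\le\|k\|$. So $\pi_U$ extends to $C_0(Y,\mathbb K)$.

Let $A$ be the self-adjoint part of $\operatorname{Op}(k)$. Take $\zeta\in C_c^\infty(M)$ equal to $1$ on the chart, and $\psi$ as in Lemma 8 with $\int\psi=1$. We have $\|A\|_1=O(\hbar^{-n})$, and $AW_\eta^{-1}(1-T(\zeta))\equiv0$ by (4). For $N\ge2$ this gives
$$\operatorname{Tr}A^N=\operatorname{Tr}\Big(T(\zeta)\int\psi(\eta)\,W_\eta A^NW_\eta^{-1}d\eta\Big)+o(1).$$
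Parts 2 and 4 of Lemma 8, together with Definition 1, now yield
$$\operatorname{tr}_\hbar A^N\to\int_Y\operatorname{Tr}k(y)^N\,dy\qquad(N\ge2).\tag{6}$$

Let $g$ be continuous and zero near $0$. By (6) for $N=2$, the rank of $g(A)$ is $O(\hbar^{-r})$. Approximating $g(t)/t^2$ by polynomials, we get
$$\tau\big(\pi_U(g(k))\big)=\int_Y\operatorname{Tr}g(k(y))\,dy .$$
The elements $g(k)$ span a dense subspace, so the image of $\pi_U$ lies in the closure of $\mathcal R$.

Finally take $k=b(y)\,|v\rangle\langle v|$ with a smooth unit vector $v$. We find that $\tau\circ\pi_U$ is Lebesgue measure on the corner $C_0(Y)\otimes|v\rangle\langle v|$. Since $\tau$ is faithful and normal, $\pi_U$ extends normally to $L^\infty(Y)$ on this corner. Matrix units give the extension to $W^*(U)$. ∎

Now let $Q$ be any BRST operator, and put
$$D=(Q+Q^*)/\hbar .$$
We extend $D$ and $\phi(D)$ by zero to $\mathcal H_\hbar\otimes V$. Likewise we extend $D_{\mathcal F}$ and $\phi(D_{\mathcal F})$ by zero to $V$-valued functions. With $g=\Theta+\Theta^*$ we have
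$$\hbar D=T(g_0+\hbar g_1)+o(\hbar),\qquad\sigma(g)=D_{\mathcal F}.\tag{7}$$

**Lemma 10.** *If $f|_C=0$, then $\|T(f)v\|\lesssim\hbar\,(\|Dv\|+\|v\|)$ for $v\in\mathcal K_\hbar$.*

*Proof.* Put $z^2=\sum\|T(J_a)v\|^2$. Since the $J_a$ generate the vanishing ideal, $\|T(f)v\|\lesssim z+\hbar\|v\|$ whenever $f|_C=0$.

Both $g*g$ and $\sum e*J_a*J_a*e$ have leading term $|J|^2e_0$, and both have first order terms vanishing on $C$. For $g*g$ this holds because $C$ is coisotropic. For the sum it holds because $|J|^2$ vanishes to second order. Comparing the two expectation values in $v$, we obtain
$$z^2\lesssim\hbar^2\|Dv\|^2+\hbar z\|v\|+\hbar^2\|v\|^2,$$
and the claim follows. ∎

We say that a Schwartz function has *band width* $\epsilon$ if its Fourier transform is supported in $[-\epsilon,\epsilon]$. For such a $\phi$, the operator $\phi(D_{\mathcal F})$ moves supports along the leaves by at most $\epsilon$.

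**Proposition 11.** *Let $f\in\mathcal A\otimes\operatorname{End}V$, with $f|_C$ compactly supported in the box $U$. For all $\phi$ of sufficiently small band width,*
$$\phi(D)\,T(f)=\pi_U\big(\phi(D_{\mathcal F})f\big)\qquad\text{in }\mathcal B .$$

*Proof.* Let $k$ be a smooth kernel. For small $|t|$, depending only on the support of $k$, the kernel $k_t=e^{itD_{\mathcal F}}k$ is smooth and compactly supported. By (7) and Lemma 8,
$$\tfrac d{dt}\big(e^{-itD}\operatorname{Op}(k_t)\big)=o(1)$$
uniformly in $t$. Thus $e^{itD}\operatorname{Op}(k)=\operatorname{Op}(k_t)+o(1)$. Integrate against the Fourier transform of $\phi$ and multiply by $\Pi=T(e_0)+O(\hbar)$. This gives
$$\phi(D)\,\pi_U(k)=\pi_U\big(\phi(D_{\mathcal F})k\big).\tag{8}$$

By Lemma 10 we may assume that $f=f(q,y)\vartheta(p)$. Take $k=\nu(q'-q)f(q',y)$, where $\nu\ge0$ is a mollifier supported in $|s|\le\epsilon'$. By (4),
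$$\operatorname{Op}(k)\equiv\int\nu(s)e^{isP}ds\;\hat f .$$
Lemma 10 shows that $\phi(D)P_a=O(1)$. Hence $\|\phi(D)(e^{isP}-1)\|\lesssim|s|$, and the left side of (8) is $\phi(D)T(f)+O(\epsilon')$.

On the leaves, $\bar\phi(D_{\mathcal F})$ maps $L^2$ to $H^1$ with a uniform bound. So $\phi(D_{\mathcal F})k=\phi(D_{\mathcal F})f+O(\epsilon')$. Now let $\epsilon'\to0$. ∎

The left side in Proposition 11 does not involve coordinates. This makes different boxes compatible.

**Lemma 12.** *For two boxes $U$ and $U'$, the maps $\pi_U$ and $\pi_{U'}$ agree on $W^*(U\cap U')$.*

*Proof.* Let $O=U\cap U'$, and let $\mathcal X\subset W^*(O)$ be the weakly closed $*$-algebra on which the two maps agree. By Lemma 8 and Proposition 11, it contains $f'\phi(D_{\mathcal F})f$ for $f,f'\in C_c^\infty(O;\operatorname{End}V)$ and $\phi$ of small band width.

Fix $\psi$ of finite band width with $\psi(0)=1$. Taking $\phi(t)=\psi(\epsilon t)$ and $\epsilon\to0$, we see that $\mathcal X$ contains all $f'e_0f$, hence all multiplication operators. So its commutant consists of scalar functions $b$.

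Taking $\phi(t)=t\psi(\epsilon t)$, we find that such a $b$ commutes with $D_{\mathcal F}$ in the sense of distributions. This means $d_{\mathcal F}b=0$. The bicommutant theorem gives $\mathcal X=W^*(O)$. ∎

We therefore write $\pi$ for the resulting homomorphism on $W^*(O)$, for every open $O$ contained in a box. By part 3 of Lemma 8, the images for disjoint open sets are orthogonal.

## 6 Computation of the quantum BRST cohomology

**Theorem 13.** *Consider a constraint system and an operator representation.*

1. *For every BRST operator and every $\phi\in C_c(\mathbb R)$, the rank of $\phi(D)$ is $O(\hbar^{-r})$.*
2. *Every subsequence of $\hbar$ has a further subsequence, and a gauge character $\chi$, such that*
$$\operatorname{tr}_\hbar\big(T(f_1)\phi_1(D)\cdots T(f_N)\phi_N(D)\big)\to\operatorname{Tr}_\chi\big(f_1\phi_1(D_{\mathcal F})\cdots f_N\phi_N(D_{\mathcal F})\big).\tag{9}$$
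*This holds for all BRST operators, all $\phi_i\in C_c(\mathbb R)$, and all sections $f_i$ of $\operatorname{End}\mathcal S$ with entries in $\mathcal A$.*
3. *If almost every gauge orbit is simply connected, then (9) holds along the whole sequence, with Connes' trace on the right.*

*Proof.* We first work along the ultrafilter $\mathcal U$.

*Step 1: transport along the leaves.* Cover $C$ by finitely many foliation charts $U_i=B_i\times Y_i$ such that a plaque of $U_i$ meets at most one plaque of $U_j$ [CC, Sect. 1.2]. Choose them so small that any charts with a common point lie together in a box.

By a *field* on $U_i$ we mean a bounded measurable family of $V$-valued $L^2$-functions on its plaques. Let $v$ be a field on $U_j$ and $v'$ a field on $U_i$. We write $|v\rangle\langle v'|\in W^*(U_i\cup U_j)$ for the family of rank one operators between intersecting plaques. It is zero on the remaining plaques.

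Choose a smooth field $\xi_i$ of unit vectors on each $U_i$, supported over a compact subset of $B_i$. Put
$$u_{ji}=\pi\big(|\xi_j\rangle\langle\xi_i|\big),$$
with $u_{ji}=0$ for disjoint charts. We identify $b\in L^\infty(Y_i)$ with $\pi(|b\xi_i\rangle\langle\xi_i|)$, so that $\tau(b)=\int b\,d\Lambda$.

A chain $c=(i_0,\dots,i_N)$ has a holonomy map $h_c$ from an open subset of $Y_{i_0}$ into $Y_{i_N}$. Each $y$ in its domain determines a chain of plaques. The element
$$u_c=u_{i_Ni_{N-1}}\cdots u_{i_1i_0}$$
is a partial isometry, whose initial projection is the indicator function of that domain. It satisfies $u_c1_X=1_{h_c(X)}u_c$ for Borel sets $X$.

On the set of $y$ for which plaques of $U_i$, $U_j$ and $U_k$ have a common point, we have $u_{kj}u_{ji}=u_{ki}$. Indeed, this identity already holds in $W^*(U_i\cup U_j\cup U_k)$.

Two plaque chains with the same ends are homotopic in their leaf exactly when finitely many moves of this kind connect them. To see this, subdivide a homotopy into small squares. There are only countably many sequences of moves. Consequently,
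$$u_c1_X=u_{c'}1_X\quad\text{if $c$ and $c'$ give homotopic plaque chains for every }y\in X.\tag{10}$$

*Step 2: the gauge character.* Let $c$ be closed, that is $i_N=i_0$, and let $F_c$ be the fixed point set of $h_c$. The complex measure $X\mapsto\tau(u_c1_X)$ is dominated by $\Lambda$. So there is a function $\chi_c$ with $|\chi_c|\le1$ and
$$\tau(u_c\,b)=\int b\,\chi_c\,d\Lambda .\tag{11}$$
If $h_c(X)\cap X=\emptyset$, then $\tau(u_c1_X)=\tau(1_Xu_c1_X)=0$. Hence $\chi_c$ vanishes almost everywhere outside $F_c$.

For $y\in F_c$ the plaque chain is a loop $\gamma$ in the leaf. By (10), $\chi_y(\gamma):=\chi_c(y)$ is well defined outside a null set, and $\chi_y(1)=1$. It is positive definite because $\tau(A^*A)\ge0$ for $A=\sum z_cu_c1_X$. It is invariant under transport because
$$\tau\big(u_{ji}u_cu_{ij}1_{h_{(i,j)}(X)}\big)=\tau(u_c1_X)$$
for $X\subset F_c$ in the domain of $h_{(i,j)}$.

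It suffices to impose countably many of these conditions, and the saturation of a transverse null set is null. So $\chi$ is a gauge character. It depends on $\mathcal U$ but not on $Q$.

*Step 3: traces of products.* Let $K_j\in W^*(U_{i_j})$, $1\le j\le N$, have finite trace norm, and let $c=(i_1,\dots,i_N,i_1)$. For $y\in F_c$, let $K_j^y$ be the component of $K_j$ on the $j$-th plaque of the chain, regarded as an operator on the leaf. We claim that
$$\tau\big(\pi(K_N)\cdots\pi(K_1)\big)=\int_{F_c}\chi_c(y)\operatorname{Tr}\big(K_N^y\cdots K_1^y\big)\,d\Lambda(y).\tag{12}$$

By linearity and bounded approximation in trace norm, we may assume $K_j=|v_j\rangle\langle v_j'|$. Factor this operator as $|v_j\rangle\langle\xi_{i_j}|\cdot|\xi_{i_j}\rangle\langle v_j'|$. With indices taken cyclically,
$$\pi\big(|\xi_{i_{j+1}}\rangle\langle v_{j+1}'|\big)\,\pi\big(|v_j\rangle\langle\xi_{i_j}|\big)=u_{i_{j+1}i_j}\,\langle v_{j+1}',v_j\rangle,$$
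where the inner product is a function on $Y_{i_j}$. Cyclicity of $\tau$ and (11) give (12).

*Step 4: small band width.* Choose functions $\varrho_i\in\mathcal A$ whose restrictions form a partition of unity on $C$ subordinate to the $U_i$. By Lemma 8, Lemma 10 and Proposition 11, there is $\epsilon>0$ such that
$$T(f)\phi(D)=\sum_i\pi\big(f\phi(D_{\mathcal F})\varrho_i\big),\qquad f\phi(D_{\mathcal F})\varrho_i\in W^*(U_i),\tag{13}$$
for all $\phi$ of band width $\epsilon$. The summands have finite trace norm, since their kernels are compactly supported and uniformly smooth along the plaques.

Insert (13) into a word and apply (12) to each term. We compare the result with (2). By finite propagation speed, the operator $f\phi(D_{\mathcal F})\varrho_i$ with coefficients in $\mathcal V$ is the untwisted operator tensored with parallel transport inside the plaques. In a product, the parallel transports compose to the holonomy of $\mathcal V$ around the plaque chain. Its expectation in $\xi$ is $\chi_c(y)$. The two expressions therefore agree:
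$$\tau\big(T(f_1)\phi_1(D)\cdots T(f_N)\phi_N(D)\big)=\operatorname{Tr}_\chi\big(f_1\phi_1(D_{\mathcal F})\cdots f_N\phi_N(D_{\mathcal F})\big).\tag{14}$$
This holds for all $\phi_i$ in the algebra $\mathcal P$ generated by the functions of band width $\epsilon$.

*Step 5: conclusion.* By the Stone–Weierstrass theorem, $\mathcal P$ is dense in $C_0(\mathbb R)$. By (13) and Proposition 9, $\psi(D)$ lies in the closure of $\mathcal R$ for every $\psi\in C_0(\mathbb R)$.

Given $\phi\in C_c(\mathbb R)$, take $\psi=1$ on $\operatorname{supp}\phi$ and $A\in\mathcal R$ with $\|\psi(D)-A\|<\frac12$. For a set of $\hbar$ in $\mathcal U$, the operator $A_\hbar$ is injective on the range of $\phi(D)$. So the rank of $\phi(D)$ is $O(\hbar^{-r})$ on that set. Since $\mathcal U$ is arbitrary, part 1 follows.

Choose a strictly positive $\phi_0\in\mathcal P$. Then $\tau(\phi_0(D))<\infty$. For $\phi_i\in C_c(\mathbb R)$, approximate $\phi_i/\phi_0$ uniformly by elements of $\mathcal P$. Both sides of (14) converge, so (14) holds for $\phi_i\in C_c(\mathbb R)$. By part 1, this is (9) along $\mathcal U$.

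Finally, fix one BRST operator and pass to a subsequence on which the left side of (9) converges for a countable dense set of words. By continuity of (2), all ultrafilters on this subsequence give the same functional $\operatorname{Tr}_\chi$. This proves part 2. Part 3 follows because in that case the gauge character is unique. ∎

For small $\hbar$, part 1 shows that $D$ has only finitely many eigenvalues near $0$, each of finite multiplicity, and no other spectrum there. Since $\hbar^2D^2=QQ^*+Q^*Q$, the Hodge decomposition gives
$$H^\bullet(Q)\cong\ker D .$$
Let $\Pi_0$ be the projection onto $\ker D$. The operators $\Pi_0T(f)\Pi_0$ commute with $Q$ and act on the cohomology. They are the observables induced on the physical states.

**Theorem 14.** *Let $\hbar$ run through a subsequence as in Theorem 13, and let $\beta_0,\dots,\beta_m$ be the $L^2$-Betti numbers of its gauge character.*

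1. *For every BRST operator, each limit point $(b_l)$ of $\big((2\pi\hbar)^r\dim H^l(Q)\big)_l$ satisfies*
$$\beta_l=b_l+t_l+t_{l-1},\qquad t_l\ge0,\quad t_{-1}=t_m=0.\tag{15}$$
2. *There is a Hermitian BRST operator with*
$$(2\pi\hbar)^r\dim H^l(Q)\to\beta_l\qquad\text{for all }l.\tag{16}$$
*If no two consecutive $\beta_l$ are both non-zero, then every BRST operator satisfies (16).*
3. *Whenever (16) holds,*
$$\operatorname{tr}_\hbar\big(T(f_1)\Pi_0\cdots T(f_N)\Pi_0\big)\to\operatorname{Tr}_\chi\big(f_1\Pi_{\mathcal F}\cdots f_N\Pi_{\mathcal F}\big).$$
4. *If $r>0$, every non-negative solution $(b_l)$ of (15) is the limit for some BRST operator.*

*Proof.* Let $\phi\in C_c(\mathbb R)$ be even, with $0\le\phi\le1=\phi(0)$. The operator $Q$ commutes with $D^2$. In each non-zero eigenspace it maps the part of $\operatorname{im}Q^*$ in degree $l$ isomorphically onto the part of $\operatorname{im}Q$ in degree $l+1$. So the normalized trace of $\phi(D)$ in degree $l$ has the form
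$$(2\pi\hbar)^r\dim H^l(Q)+t_l(\hbar,\phi)+t_{l-1}(\hbar,\phi),\qquad t_l(\hbar,\phi)\ge0 .$$
Apply (9), and then let $\phi$ decrease to $1_{\{0\}}$. This gives (15). If no two consecutive $\beta_l$ are non-zero, then $t_l\le\min(\beta_l,\beta_{l+1})=0$, and (16) follows.

Next take $Q$ from Theorem 7. By (9), for each $\epsilon>0$,
$$\liminf\operatorname{tr}_\hbar1_{[-\epsilon,\epsilon]}(D)\ge\sum_l\beta_l .$$
The same holds with $\epsilon=\epsilon_\hbar$ tending to zero slowly enough. Put $Q'=Q\,1_{(\epsilon_\hbar^2,\infty)}(D^2)$. Since $D^2$ commutes with $Q$, with $\kappa$ and with the grading, $Q'$ is Hermitian, has ghost number one, and has square zero. Moreover $\|Q-Q'\|\le\hbar\epsilon_\hbar$, so $Q'$ is a BRST operator. Its cohomology is the range of $1_{[-\epsilon_\hbar,\epsilon_\hbar]}(D)$. Together with part 1, this gives (16) for $Q'$.

For part 3, note that $\phi(D)-\Pi_0\ge0$. By (16), its normalized trace tends to $\operatorname{Tr}_\chi\phi(D_{\mathcal F})-\sum\beta_l$. This number is small when $\phi$ is close to $1_{\{0\}}$. So we may replace the factors $\phi(D)$ in (9) by $\Pi_0$, one at a time, and then let $\phi$ decrease to $1_{\{0\}}$.

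For part 4, start from an operator satisfying (16). Choose mutually orthogonal subspaces of $\ker D$ in pairs, one in degree $l$ and one in degree $l+1$, of common dimension $(t_l+o(1))(2\pi\hbar)^{-r}$. For each $l$, add to $Q$ the product of $\hbar^2$ and a partial isometry from the first subspace onto the second. The result is a BRST operator with limit $(b_l)$. ∎

Part 4 is the operator counterpart of the counter example in [BHW, Sect. 7]. Corrections of order $\hbar^2$ can destroy cohomology, and (15) describes exactly how much of it can be lost.

## 7 Bohr–Sommerfeld phases

In this section $M$ is closed Kähler and $T$ is Berezin–Toeplitz quantization with half-forms. The bundle $\mathcal L$ is flat along the leaves. For a closed chain $c$ and $y\in F_c$, let $\mathrm{hol}_c(y)$ be its holonomy around the plaque chain.

We use the following case of a theorem of Charles and Le Floch [CL, Thm. 1.1]. Let $H_t$ be a real Hamiltonian with flow $g_t$, and let $i\hbar\dot R_t=T(H_t)R_t$ with $R_0=1$. Put $R=R_1$. If $g_1(z)\ne z$, the kernel of $R$ satisfies $R(z,z)=O(\hbar^\infty)$. If $g_1(z)=z$, then
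$$(2\pi\hbar)^nR(z,z)=\varepsilon(z)\,\alpha(z)^{1/\hbar}+O(\hbar).\tag{17}$$
Here $\alpha(z)$ is the action on $\mathcal L_z$ of the prequantum lift of the flow. This lift preserves the connection, and it is parallel transport along trajectories on which $H_t=0$. The factor $\varepsilon(z)$ comes from the lift to $\delta$. It is continuous on the fixed point set and independent of $\hbar$, and $\varepsilon(z)^2=1$ if $dg_1(z)=\mathrm{id}$.

**Theorem 15.** *There are measurable signs $\varepsilon_c:F_c\to\{\pm1\}$, independent of $\hbar$, such that for every free ultrafilter $\mathcal U$*
$$\chi_c=\lim_{\mathcal U}\ \varepsilon_c\,\mathrm{hol}_c^{1/\hbar}\qquad\text{weak-}*\text{ in }L^\infty(F_c,\Lambda).$$
*Consequently (9) holds along every subsequence on which these weak limits exist, and they give its gauge character.*

*Proof.* Fix $y_0\in F_c$ and a point $x$ of its plaque. Take a small box centred at $x$.

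We first construct a Hamiltonian $H_t$ vanishing on $C$, whose flow carries $x$ around the plaque chain, such that near $x$
$$g_1(q,p,y)=(q,p,h_c(y)).\tag{18}$$
Hamiltonians vanishing on $C$ generate all directions along the leaves. So some such flow carries $x$ around the chain. Its time one map differs from (18) by a symplectic germ $G$ which fixes $x$ and preserves each plaque with its orientation.

The germs $G(tz)/t$ connect $G$ to its linear part within this class. The linear maps in this class form an extension of $GL^+(m,\mathbb R)$ by a unipotent group, and this group is connected. The resulting isotopy is tangent to the leaves along $C$. Its local Hamiltonian is therefore constant on $C$, and we normalize it to vanish there. Cutting it off and concatenating the two flows gives (18).

Let $v(q,y)=b(y)v_0(q)$ be smooth and supported close to $x$, with $b\ge0$ and $\|v_0\|=1$. By (3), $\sigma(H_t)$ generates the push-forward of leafwise half-densities by $g_t$. We apply the argument leading to (8) on successive short time intervals. Each passage from $U_i$ to $U_j$ contributes a factor $u_{ji}$, and we get
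$$R\,\pi\big(|v\rangle\langle\xi_{i_0}|\big)=\pi\big(|g_{1*}v\rangle\langle\xi_{i_0}|\big)\,u_c .$$
Put $k=|v\rangle\langle v|$, and let $A$ be the self-adjoint part of $\operatorname{Op}(k)$. By (11) and (18),
$$\int b^6\chi_c\,d\Lambda=\tau\big(R\,\pi(k)^3\big)=\lim_{\mathcal U}\operatorname{tr}_\hbar(RA^3).$$
For the last equality, cut off the spectrum of $A$ near $0$ and use $\operatorname{tr}_\hbar A^2=O(1)$.

Since $B_2$ is symmetric, Duhamel's formula gives $R^{-1}T(f)R=T(f\circ g_1)+O(\hbar^2)$. By (18), $q\circ g_1=q$ near $x$. Together with (4), this yields $W_\eta RA=RW_\eta A+O(\hbar)$ for small $\eta$. Hence
$$\operatorname{tr}_\hbar(RA^3)=\operatorname{tr}_\hbar\big(R\,W_\eta A^3W_\eta^{-1}\big)+O(\hbar).$$
Average over $\eta$ with a function $\psi$ of small support and integral one. Since $\dim\mathcal H_\hbar=O(\hbar^{-n})$, Lemma 8 gives
$$\operatorname{tr}_\hbar(RA^3)=\int_M b(y)^6|v_0(q)|^2\psi(p)\,(2\pi\hbar)^nR(z,z)\,\frac{|\omega^n|}{n!}+O(\hbar).$$

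The function $|R(z,z)|$ is bounded by the Bergman density, which is $O(\hbar^{-n})$. So (17) may be inserted by dominated convergence. The fixed points near $x$ are the points with $y\in F_c$.

At every density point $y$ of $F_c$ we have $dh_c(y)=\mathrm{id}$. For such $y$, the factor $\varepsilon$ is a sign independent of $(q,p)$. The factor $\alpha$ is also independent of $(q,p)$, because the lift preserves the connection. At $p=0$ it equals $\mathrm{hol}_c(y)$. Thus
$$\int b^6\chi_c\,d\Lambda=\lim_{\mathcal U}\int_{F_c}b^6\,\varepsilon\,\mathrm{hol}_c^{1/\hbar}\,d\Lambda .$$
The functions $b^6$ span a dense subspace of $L^1$ near $y_0$. Covering $F_c$ by countably many such neighbourhoods completes the proof. ∎

In particular, no subsequence is needed if $\mathcal L$ has trivial holonomy along almost every leaf.

## 8 Non-compact gauge orbits and examples

Some consequences do not depend on the gauge character.

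**Corollary 16.** *Suppose that almost every gauge orbit is non-compact. Let $Q$ be any BRST operator, in any operator representation.*

1. *$\dim H^0(Q)$ and $\dim H^m(Q)$ are $o(\hbar^{-r})$.*
2. *If $m=2$ and $K$ is the Gaussian curvature of the leaves, then*
$$(2\pi\hbar)^r\dim H^1(Q)\to-\frac1{2\pi}\int_CK\,d\mu .$$
*If moreover $Q$ is Hermitian, the signature of $\langle\cdot,\kappa\,\cdot\rangle$ on $H^1(Q)$ is $o(\hbar^{-r})$.*

*Proof.* It suffices to work along subsequences as in Theorem 13. On a complete leaf, a harmonic $L^2$-section of a flat Hilbert bundle is parallel. A non-compact leaf has infinite volume, so such a section vanishes. Hence $\beta_0=0$, and $\beta_m=0$ by Hodge duality. Part 1 follows from (15).

Let $f=(-1)^{\deg}$, or let $f=\kappa$ if $Q$ is Hermitian. In both cases $i(Q-Q^*)$ anticommutes with $f$, and its square is $\hbar^2D^2$. Thus $\operatorname{Tr}(f\phi(D))=\operatorname{Tr}(f\Pi_0)$ for even $\phi\in C_c(\mathbb R)$ with $\phi(0)=1$. By (9),
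$$\operatorname{tr}_\hbar(f\Pi_0)\to\operatorname{Tr}_\chi\big(f\phi(D_{\mathcal F})\big).$$
By continuity, this also holds for even Schwartz functions with $\phi(0)=1$.

Choose $\phi$ real, with band width below the injectivity radius of the leaves. Then the kernel on the diagonal is unchanged by flat coefficients and by coverings.

For $f=(-1)^{\deg}$, the limit is therefore the Euler characteristic of $(\mathcal F,\Lambda)$. By Connes' Gauss–Bonnet theorem [Co] it equals $\frac1{2\pi}\int K\,d\mu$. With part 1 this gives the dimension of $H^1(Q)$.

For $f=\kappa$, only degree one contributes. There $\kappa$ is $\pm i$ times a rotation by a right angle, while the kernel on the diagonal is a real symmetric matrix. So the limit is zero. ∎

We end with two examples.

**A proper action.** Let $J$ be the momentum map of a compact, connected and simply connected group $G$ acting freely on $C$. Then
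$$\beta_l=\dim H^l(G)\cdot\operatorname{vol}(M_{\rm red}).$$
In degree zero, $\Pi_{\mathcal F}f\,\Pi_{\mathcal F}$ is the average $f_{\rm red}$ of a function $f$ over the orbits. The limit in part 3 of Theorem 14 is then the integral of $f_{1,\rm red}\cdots f_{N,\rm red}$ over $M_{\rm red}$. So the physical observables have the functions on $M_{\rm red}$ as their classical limit, in agreement with [BHW].

**Dense orbits.** Let $\Gamma\subset SU(2)$ be a dense subgroup isomorphic to the fundamental group of a closed Riemann surface $\Sigma$ of genus $g\ge2$. Such subgroups exist by [BGSS]. Form the ruled surface $Z=\tilde\Sigma\times_\Gamma\mathbb{CP}^1$, with Kähler form $\omega_\Sigma+\omega_{FS}$, where both forms have area $2\pi$. The manifold $M=Z\times\overline\Sigma$ has a prequantum bundle and a half-form bundle.

The diagonal of $\Sigma\times\overline\Sigma$ is the transverse zero set of a section of an oriented plane bundle. Let $(E,J)$ be its pull-back to $M$. Then $C$ is the graph of $Z\to\Sigma$, and $\omega|_C=\omega_{FS}$. So $C$ is coisotropic, with $m=2$ and $r=1$.

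Every gauge orbit is dense, and all but countably many are discs. The invariant smooth functions on $C$ are constant, so classical Dirac reduction yields only $\mathbb C$. On the other hand $\int K\,d\mu=4\pi^2(2-2g)$. By Corollary 16, every BRST operator satisfies
$$\dim H^1(Q)\sim\frac{2g-2}\hbar,\qquad\dim H^0(Q),\ \dim H^2(Q)=o(1/\hbar).$$
For every Hermitian BRST operator, the positive and the negative part of $H^1(Q)$ both have dimension asymptotic to $(g-1)/\hbar$. In this example no choice of $Q$ makes the inner product on the physical states positive.

## 9 Outlook and open problems

First, we assumed that $C$ is compact and that the constraints are regular. For non-compact $C$ with complete leaves one expects a version of (9) in which one of the $f_i$ has compact support. At singular points the dimension of the orbits jumps, and the calculus of Section 5 would have to be replaced.

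Secondly, our results concern the leading order in $\hbar$. When $\beta_l=0$, the Novikov–Shubin invariants of $\mathcal F$ may give a smaller power of $1/\hbar$ as a bound for $\dim H^l(Q)$, for the operator of Theorem 7. This would require a quantitative form of Theorem 13.

Thirdly, Theorem 7 produces an operator and makes no claim that a formal charge exists to all orders. When a Hermitian BRST symbol with $\Theta*\Theta=0$ does exist, the same construction realizes it by a nilpotent operator up to $O(\hbar^\infty)$. It would be interesting to know which solutions of (15) occur for such operators.
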